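\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\OO}{\mathbf{O}}
\numberwithin{equation}{section}

\begin{document}

\title[Brauer character degrees and $p$-closed groups]{Brauer character degrees and $p$-closed groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C15, 20D20}
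\keywords{Brauer characters; normal Sylow subgroups; coprime action; blocks of small defect}

\begin{abstract}
Tong-Viet characterized the finite groups with a normal Sylow $p$-subgroup by an inequality for the $p$-parts of their Brauer character degrees. We give a simpler proof of his theorem. One short induction handles all coprime actions, and the alternating groups are treated with no exceptional degrees and no computation.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite, and $p$ is a prime. We write $\Irr(G)$ and $\IBr(G)$ for the sets of irreducible ordinary and $p$-Brauer characters of a group $G$, and $n_p$ for the $p$-part of a positive integer $n$. A group is \emph{$p$-closed} if it has a normal Sylow $p$-subgroup.

By the It\^o--Michler theorem \cite{Michler}, a group that is not $p$-closed has an irreducible Brauer character of degree divisible by $p$. Tong-Viet \cite{TV}, following work in \cite{CCLT,Gagola,Qian}, showed that the $p$-part of such a degree can be taken to be large. We reprove his results, keeping his lettering. The first concerns $p$-solvable groups.

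\begin{thmA}
A $p$-solvable group $G$ is $p$-closed if and only if every $\varphi\in\IBr(G)$ satisfies
\[\varphi(1)_p^2\le |G:\ker\varphi|_p.\]
\end{thmA}

The groups $\Alt(7)$ for $p=3$ and $\mathrm{M}_{22}$ for $p=2$ show that a larger exponent is needed in general. Put
\[\mu_2=9,\qquad \mu_3=3,\qquad \mu_p=2\quad\text{for }p\ge5.\]
The main theorem is as follows.

\begin{thmB}
A group $G$ is $p$-closed if and only if every $\varphi\in\IBr(G)$ satisfies
\[\varphi(1)_p^{\mu_p}\le |G:\ker\varphi|_p.\]
\end{thmB}

As in \cite{TV}, we work with a minimal normal subgroup $N$. When $p\nmid|N|$, the original proof uses two orbit theorems: one of Isaacs \cite{Isaacs} if $N$ is abelian, and one of Qian \cite{Qian} if it is not. We replace both by a single induction.

When $p$ divides $|N|$, the problem is one about simple groups. Here \cite{TV} relies on Gagola's result on their ordinary character degrees \cite{Gagola} and on the study of blocks of small defect in alternating groups by Chen, Cossey, Lewis and Tong-Viet \cite{CCLT}. The seven alternating groups left over require computation or results on the modules labelled by $(n-3,3)$. The closest later work that we know is by Bessenrodt and Yang \cite{BY}. They sharpen the statement on simple groups and correct it for $\Alt(7)$ at $p=2$, taking the result of \cite{TV} as their starting point. We use none of these results. The basic spin module for $p=2$, and three explicit families of partitions for $p=3$, deal with all $\Alt(n)$, $n\ge7$, at once.

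Theorem B contains Michler's theorem, and our proof still depends on the classification of finite simple groups. Beyond textbook material we quote three things, all of a kind also needed in \cite{TV}: the existence theorem for blocks of defect zero, the tables of orders and outer automorphisms of the simple groups, and one block defect or character degree in each of twelve sporadic cases.

Tong-Viet also gave a criterion in terms of $p'$-parts.

\begin{thmD}
A group $G$ has a normal Sylow $p$-subgroup with abelian quotient if and only if every nonlinear $\varphi\in\IBr(G)$ satisfies
\[\varphi(1)_{p'}\ge |G:\ker\varphi|_{p'}.\]
\end{thmD}

His proof uses the same machinery as that of Theorem B. Ours takes a few lines and does not need the classification. We do not discuss Theorem C of \cite{TV}, which is a separate criterion for non-simplicity.

Section~\ref{sec:p} contains the proofs of Theorems A and B, and a remark showing that $\mu_2$ can be lowered to $8$. Theorem D is proved in Section~\ref{sec:pprime}.

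\section{$p$-Parts of the degrees}\label{sec:p}

We begin with what we need from the classification. The first statement is \cite[Corollary 2]{GO}; for groups of Lie type it is due to Michler \cite{Michler} and Willems \cite{Willems}.

\begin{lemma}\label{lem:zero}
A nonabelian simple group $S$ has a $p$-block of defect zero, except possibly when
\begin{itemize}
\item[(i)] $p\le3$ and $S\cong\Alt(n)$ with $n\ge7$;
\item[(ii)] $p=3$ and $S$ is $\mathrm{Suz}$ or $\mathrm{Co}_3$; or
\item[(iii)] $p=2$ and $S$ is $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{M}_{24}$, $\mathrm{J}_2$, $\mathrm{HS}$, $\mathrm{Suz}$, $\mathrm{Ru}$, $\mathrm{Co}_1$, $\mathrm{Co}_3$ or $\mathrm{B}$.
\end{itemize}
\end{lemma}

Part (i) of the next lemma is well known. Part (ii) is a weak form of an inequality from \cite{Gagola} and \cite[Lemma 3.1]{LNTT}. In this form it follows quickly from the order formulas.

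\begin{lemma}\label{lem:out}
Let $S$ be a nonabelian simple group.
\begin{itemize}
\item[(i)] If $p\nmid|S|$, then every $p$-subgroup of $\Aut(S)$ is cyclic.
\item[(ii)] If $p$ divides $|S|$, then $|\Out(S)|_p<|S|_p^{e}$, where $e=1$, $2$ or $3$ according as $p\ge5$, $p=3$ or $p=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are clear if $|\Out(S)|\le2$. So let $S$ be of Lie type over the field of $q=r^f$ elements, with $r$ prime. We use \cite[Tables 5 and 6]{Atlas}. We have $|\Out(S)|=dfg$, where the number $d$ of outer diagonal automorphisms divides $|S|$, the factor $f$ is the order of a cyclic group of field automorphisms, and $g$ divides $\gcd(6,|S|)$. This gives (i).

For (ii), observe that for $i\ge1$,
\begin{equation}\label{eq:f}
p\mid q^i-1\quad\Longrightarrow\quad f_p<(q^i-1)_p.
\end{equation}
Indeed, $q^i=x^{f_p}$ for an integer $x$. Fermat's theorem gives $x\equiv1\pmod p$, so $x^{f_p}\equiv1\pmod{pf_p}$.

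Suppose that $p$ is odd and divides $d$. Then $S=\mathrm{PSL}_n^\epsilon(q)$ with $p\mid n$, or $S=E_6^\epsilon(q)$ with $p=3$; here $\epsilon=\pm1$, $d\mid q-\epsilon$ and $g\le2$. By \eqref{eq:f} with $i=2$, we have $|\Out(S)|_p<(q-\epsilon)_p^2$. This suffices, because $|S|$ is divisible by $q-\epsilon$, and by $(q-\epsilon)^2$ if $p\ge5$.

Otherwise $(dg)_p\le|S|_p^{e-1}$, and it is enough to show that $f_p<|S|_p$. If $p=r$, this holds since $q$ divides $|S|$. If $p=2\ne r$, it follows from \eqref{eq:f}, since $q-1$ divides $|S|$. In the remaining case $p\nmid 2rd$. If $p$ divides a factor $q^j\pm1$ in the formula for $d|S|$, apply \eqref{eq:f} with $i=2j$. If not, then $S={}^3D_4(q)$, $p>3$, and $p$ divides the factor $q^8+q^4+1$; now take $i=12$.
\end{proof}

The following lemma is all that we need about coprime action. Stronger conclusions are known, separately, for abelian $N$ \cite{Isaacs} and for nonabelian $N$ \cite{Qian}. Reduction to a primitive action is the usual approach to such results; compare \cite{Isaacs,Passman}. We write $P_\theta$ for the stabilizer of $\theta$ in $P$.

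\begin{lemma}\label{lem:orbit}
Let $N$ be a direct product of isomorphic simple $p'$-groups, abelian or not, and let $P\ne1$ be a $p$-group acting faithfully on $N$. Then $p|P_\theta|^2\le|P|$ for some $\theta\in\Irr(N)$.
\end{lemma}

\begin{proof}
Note that such a $\theta$ is necessarily nonprincipal. We use induction on $|N|$.

\medskip
(1) \emph{Suppose that $N$ is a direct product of two or more nontrivial subgroups that are permuted by $P$.}

If $P$ is intransitive on these factors, put $M=P$, and let $X$ be the product of the factors in one orbit, chosen so that $P$ acts nontrivially on $X$. If $P$ is transitive, let $M$ be a maximal subgroup of $P$ containing the stabilizer of one factor, and let $X$ be the product of the $M$-conjugates of that factor. Let $Y\ne1$ be the product of the other factors. In both cases $M\unlhd P$, $|P:M|\le p$, the decomposition $N=X\times Y$ is $M$-invariant, and
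\[X^g\le Y\quad\text{for all }g\in P\setminus M.\]
Put $K=\bfC_M(X)$. If $M\ne1$, then $K<M$. (In the transitive case this is because the $P$-conjugates of $X$ generate $N$.) Induction then gives a nonprincipal $\alpha\in\Irr(X)$ with $p|(M/K)_\alpha|^2\le|M/K|$. If $M=1$, take any nonprincipal $\alpha\in\Irr(X)$.

If $K=1$, let $\theta=\alpha\times1_Y$. Its kernel contains $Y$ but not $X$, so no element of $P\setminus M$ fixes $\theta$. Hence $P_\theta=M_\alpha$, and we are done.

If $K\ne1$, then $K$ acts faithfully on $Y$, and induction gives $\beta\in\Irr(Y)$ with $p|K_\beta|^2\le|K|$. For $\theta=\alpha\times\beta$ we have $|M_\theta|\le|(M/K)_\alpha|\,|K_\beta|$, so $p^2|M_\theta|^2\le|M|$. Therefore
\[p|P_\theta|^2\le p\,|P:M|^2|M_\theta|^2\le|P:M|\,p^2|M_\theta|^2\le|P|.\]

(2) \emph{Suppose that there is no such decomposition.}

Let $A$ be a maximal abelian normal subgroup of $P$, so that $\bfC_P(A)=A$. We claim that $A$ is cyclic. If $N$ is nonabelian, then it is simple and Lemma~\ref{lem:out}(i) applies. If $N$ is abelian, then it is the direct product of its $A$-homogeneous components. As $P$ permutes them, there is only one. So $A$ has a faithful irreducible module, and the claim follows.

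Let $Z$ be the subgroup of order $p$ in $A$. By a classical argument of Burnside, $Z$ moves a conjugacy class of $N$. Indeed, otherwise $Z$ would fix an element in each class, since the class sizes are prime to $p$, and $N$ would be the union of the conjugates of its proper subgroup $\bfC_N(Z)$. As characters separate classes, $Z$ moves some $\theta\in\Irr(N)$. Then $P_\theta\cap A=1$, and so
\[|P_\theta|\le|P:A|\le|\Aut(A)|<|A|.\]
Thus $|P_\theta|^2<|P:A|\,|A|=|P|$, as required.
\end{proof}

We will use the fact that if $\theta\in\IBr(H)$ lies in a block with defect group $D$, then $\theta(1)_p\ge|H|_p/|D|$; see \cite[Corollary 3.17]{Navarro}. In particular,
\begin{equation}\label{eq:block}
|D|^2\le|H|_p\quad\Longrightarrow\quad\theta(1)_p^2\ge|H|_p.
\end{equation}
The next statement is implicit in \cite{TV} and explicit in \cite{BY}. We prove it directly.

\begin{theorem}\label{th:simple}
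If $S$ is a nonabelian simple group of order divisible by $p$, then $\theta(1)_p^{\mu_p}>|\Aut(S)|_p$ for some $\theta\in\IBr(S)$.
\end{theorem}

\begin{proof}
If $S$ has a block of defect zero, then the Brauer character in that block will do, by Lemma~\ref{lem:out}(ii). It remains to consider the groups listed in Lemma~\ref{lem:zero}, all of which have $|\Out(S)|\le2$.

\medskip
(a) \emph{$p=2$ and $S=\Alt(n)$, $n\ge7$.} Put $m=\lfloor(n-1)/2\rfloor\ge3$. Over an algebraically closed field $F$ of characteristic $2$, the group $\Sym(n)$ has a simple module of dimension $2^m$, the basic spin module \cite{Wales}.

We recall its construction. Let $C$ be the Clifford algebra of the quadratic form $\sum_{i<j}x_ix_j$ on the hyperplane $\sum x_i=0$ of $F^n$. Its generators $v_i=e_i+e_{i+1}$ satisfy $v_i^2=1$, $v_iv_j=v_jv_i$ for $|i-j|>1$, and $v_iv_{i+1}+v_{i+1}v_i=1$. It follows that $(v_iv_{i+1})^3=1$, so $C$ is a quotient of $F\Sym(n)$. The associated bilinear form has rank $2m$, so $C$ is the tensor product of $\mathrm{Mat}_{2^m}(F)$ and a commutative algebra. Its simple modules therefore have dimension $2^m$.

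A constituent $\theta$ of the restriction to $S$ has degree $2^m$ or $2^{m-1}$. Hence
\[\theta(1)_2^8\ge2^{8(m-1)}>2^{2m+1}\ge2^{n-1}\ge(n!)_2=|\Aut(S)|_2.\]

(b) \emph{$p=3$ and $S=\Alt(n)$, $n\ge7$.} Each $3$-core of size $n-3w$, with $w\ge0$, labels a block of $\Sym(n)$ whose defect groups have order $((3w)!)_3$; see \cite[Sections 6.1 and 6.2]{JK}. As in \cite{CCLT}, we look for a block of small defect. For $k\ge1$, put $\gamma_k=(2k,2k-2,\dots,2)$. The partitions
\[\gamma_k,\qquad(\gamma_k,1,1),\qquad(\gamma_k,2,1,1)\]
have first-column hook lengths
\[\{2,5,\dots,3k-1\},\quad\{1,4,\dots,3k+1\}\cup\{2\},\quad\{2,5,\dots,3k+2\}\cup\{1,4\}.\]
Each of these sets contains $h-3$ whenever it contains $h\ge3$, so the partitions are $3$-cores. Their sizes are $k(k+1)$, $k(k+1)+2$ and $k(k+1)+4$. Exactly one of these, say $c_k$, is congruent to $n$ modulo $3$.

Since $c_1\le6$, there is a largest $k$ with $c_k\le n$. Write $n=c_k+3w$. Then
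\[3w\le c_{k+1}-c_k-3\le2k+3.\]
If $k=1$, then $w\le1$. If $k\ge2$, then, as $w$ is an integer, $3w\le k(k+1)\le c_k$. Either way $6w\le n$, so $((3w)!)^2$ divides $n!$. Applying \eqref{eq:block} to $\Sym(n)$ and restricting to $S$, we obtain $\theta\in\IBr(S)$ with $\theta(1)_3^2\ge(n!)_3=|\Aut(S)|_3>1$. Hence $\theta(1)_3^3>|\Aut(S)|_3$.

\medskip
(c) \emph{$S$ is sporadic.} The data used here are in \cite{CTblLib}; for $p=2$ see also \cite{James,Landrock}. The groups $\mathrm{M}_{22}$ and $\mathrm{M}_{24}$ have irreducible $2$-Brauer characters of degrees $10$ and $44$, respectively. These suffice, since $|\Aut(S)|_2$ is $2^8$ and $2^{10}$. In every other case of Lemma~\ref{lem:zero}(ii) and (iii), we have $|S|_p\ge p^6$ and $S$ has a block of defect at most $3$. By \eqref{eq:block}, some $\theta\in\IBr(S)$ has $\theta(1)_p^2\ge|S|_p$, and then $\theta(1)_p^3>2|S|_p\ge|\Aut(S)|_p$.
\end{proof}

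If $G$ has a normal Sylow $p$-subgroup $P$, then $\IBr(G)=\Irr(G/P)$ consists of characters of $p'$-degree, and the inequalities in Theorems A and B hold trivially. We prove the two converses together.

\begin{theorem}\label{th:main}
If $G$ is not $p$-closed, then $\varphi(1)_p^{\mu_p}>|G:\ker\varphi|_p$ for some $\varphi\in\IBr(G)$. If $G$ is also $p$-solvable, then the exponent $\mu_p$ may be replaced by $2$.
\end{theorem}

\begin{proof}
Inflation changes neither $\varphi(1)$ nor the index of $\ker\varphi$. So we may assume that every proper quotient of $G$ is $p$-closed, and then $\OO_p(G)=1$. Let $P$ be a Sylow $p$-subgroup and $N$ a minimal normal subgroup of $G$. Then $PN\unlhd G$.

The normal subgroup $\bfC_{PN}(N)$ of $G$ is a $p$-group modulo its central subgroup $\bfZ(N)$, so it is nilpotent. Its Sylow $p$-subgroup therefore lies in $\OO_p(G)=1$. Thus $P$ acts faithfully on $N$. Given $\eta\in\IBr(N)$, Clifford's theorem along $N\unlhd PN\unlhd G$ provides $\varphi\in\IBr(G)$ with
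\begin{equation}\label{eq:clifford}
\varphi(1)_p\ge|P:P_\eta|\,\eta(1)_p.
\end{equation}

(1) \emph{$N$ is a $p'$-group.} This is always so if $G$ is $p$-solvable. Here $\IBr(N)=\Irr(N)$. Choosing $\eta$ by Lemma~\ref{lem:orbit}, we get $\varphi(1)_p^2\ge|P:P_\eta|^2>|P|$.

\medskip
(2) \emph{$p$ divides $|N|$.} Then $N=S^k$ for a nonabelian simple group $S$, and we count as in \cite{TV}. Take $\theta$ from Theorem~\ref{th:simple} and put $\eta=\theta\times\dots\times\theta$. Since $P$ embeds in $\Aut(S)\wr\Sym(k)$ and $(k!)_p<p^k$, we have
\[|P|<\bigl(p\,|\Aut(S)|_p\bigr)^k\le\theta(1)_p^{k\mu_p}\le\varphi(1)_p^{\mu_p}.\]

As $|P|\ge|G:\ker\varphi|_p$, the theorem follows in both cases.
\end{proof}

\begin{remark}
Theorem B remains true with $\mu_2=8$. The only use of the exponent $9$ was for $S=\mathrm{M}_{22}$. The irreducible $2$-Brauer characters of this group have degrees $1$, $10$, $10$, $34$, $70$, $70$, $98$, and every outer automorphism interchanges the two of degree $70$ \cite{CTblLib}. In step (2), take $\theta$ of degree $70$. An element of $P_\eta$ that normalizes every factor of $N$ then induces an inner automorphism of $N$. So $|P_\eta|\le2^{7k}(k!)_2<2^{8k}=\eta(1)_2^8$, and \eqref{eq:clifford} gives $|P|<\varphi(1)_2^8$. The group $\mathrm{M}_{22}$ itself rules out the exponent $7$, as noted in \cite{TV}.
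\end{remark}

\section{$p'$-Parts of the degrees}\label{sec:pprime}

A standard bound shows that no nonlinear character satisfies the inequality in Theorem D.

\begin{lemma}\label{lem:bound}
If $\varphi\in\IBr(G)$ is nonlinear, then $\varphi(1)<|G:\ker\varphi|_{p'}$.
\end{lemma}

\begin{proof}
We may assume that $\ker\varphi=1$. A Sylow $p$-subgroup $P$ fixes a nonzero vector in a simple module $V$ affording $\varphi$. So $V$ is a quotient of the permutation module on the cosets of $P$. It is a proper quotient, because the permutation module has a trivial submodule. Hence $\varphi(1)<|G:P|$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma~\ref{lem:bound}, the condition on the degrees holds exactly when every $\varphi\in\IBr(G)$ is linear. The kernels of the members of $\IBr(G)$ intersect in $\OO_p(G)$, so this happens exactly when $G/\OO_p(G)$ is an abelian $p'$-group.
\end{proof}

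\end{document}
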